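# A Short Proof of the Hardness of Homomorphism Reconstructibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homomorphism reconstructibility problem asks whether some graph receives prescribed numbers of homomorphisms from given graphs. Böker, Härtel, Runde, Seppelt, and Standke proved that it is $\mathsf{NP}^{\mathsf{C_=P}}$-hard, with or without a bound on the order of the graph sought. We give a short and elementary proof of their theorem. The reduction works directly with uncoloured graphs and produces two constraints: one makes the unknown graph store a bit string, and the other counts the accepting inputs of a circuit that extend this string. A single rigid graph, the cube of a path with two extra edges, replaces the Kneser graph constructions of the original proof. We also obtain hardness for one constraint and short proofs of the two $\mathsf{NP}$-hardness theorems for homomorphism counts from the same paper.

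## 1 Introduction

Counting the homomorphisms from finitely many fixed graphs turns every graph $G$ into a vector of natural numbers. Such vectors arise as query answers in databases and as features in graph learning. Böker, Härtel, Runde, Seppelt, and Standke [1] asked how difficult it is to recognise them.

> **HomRec**
> **Input:** Graphs $F_1,\dots,F_d$ and binary numbers $h_1,\dots,h_d\in\mathbb N$.
> **Question:** Does some graph $G$ satisfy $\hom(F_i,G)=h_i$ for all $i$?

In the bounded variant **BHomRec**, the input also contains an upper bound on $|V(G)|$, written in unary. The purpose of this paper is to give a simpler proof of their main theorem.

**Theorem 1** ([1, Theorem 1])**.** *HomRec belongs to $\mathsf{NEXP}$, and BHomRec belongs to $\mathsf{NP}^{\mathsf{C_=P}}$. Each of them is $\mathsf{NP}^{\mathsf{C_=P}}$-hard under polynomial-time many-one reductions. If either lies in the polynomial hierarchy, then the hierarchy collapses.*

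#### The Known Routes

The substance of Theorem 1 is the lower bound. The proof in [1] passes through exact-counting versions of 3-Sat and 3-Colouring to a reconstructibility problem for labelled graphs. There, $G$ is forced to be a triangle, and the positions of the labels guess a partial colouring. Most of the work lies in removing the labels. This takes eight pairwise homomorphically incomparable Kneser graphs and separate gadgets for labels, vertices, and edges. Further constraints exclude the non-injective homomorphic images of the Kneser graphs and of an encoded triangle, so that a labelled triangle can be recovered from an arbitrary solution.

Gervens, Grohe, Härtel, and da Silva Fonseca [2] have since shown that HomRec is $\mathsf{NEXP}$-complete, by a reduction from SuccinctClique that encodes circuits in coloured graphs. They also showed that it is $\Sigma_2^p$-complete for unary counts. The first result strengthens the lower bound for HomRec, but neither yields the one for BHomRec.

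#### A Shorter Route

We keep from [1] the idea of counting extensions of a partial 3-colouring, but avoid the labels. Suppose that there is exactly one homomorphism from a graph $R$ to $G$. Then every homomorphism from a supergraph of $R$ extends it, so the vertices of $R$ already behave like labels. This holds for every such $G$, and it does not matter whether the homomorphism is injective. Hence, nothing has to be forbidden in $G$. A structural argument is needed only for the solutions that we build ourselves, and there it amounts to following a chain of 4-cliques.

Little more is needed for the following theorem. Its second and third parts sharpen the $\mathsf{NP}$-hardness statements of [1, Theorems 2 and 3], each of which had its own Kneser graph construction.

**Theorem 2.**

1. *HomRec and BHomRec are $\mathsf{NP}^{\mathsf{C_=P}}$-hard for $d=1$.*
2. *Both are $\mathsf{NP}$-hard for $d=1$, $h_1=3$, and $F_1$ of treewidth at most $8$.*
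3. *HomRec is $\mathsf{NP}$-hard for six fixed graphs $F_1,\dots,F_6$.*

Several ingredients are classical. Our rigid graph is a variant, with 4-cliques in place of triangles, of the triangle-connected rigid graphs in the book of Hell and Nešetřil [4, Chapter 4]; constructions of rigid graphs go back to Hedrlín and Pultr [3]. The gate gadget combines the textbook reductions from circuits to not-all-equal satisfiability and from there to 3-colouring [8, Chapter 9]. The normal form for $\mathsf{NP}^{\mathsf{C_=P}}$ is due to Torán [10], and the upper bounds and the collapse are argued as in [1]. We include proofs of all of these.

## 2 Preliminaries and Conventions

Let $\mathbb N=\{0,1,\dots\}$ and $[m]=\{1,\dots,m\}$. Graphs are finite, undirected, and simple, with neither colours nor labels. A *homomorphism* $F\to G$ is a map $V(F)\to V(G)$ that sends edges to edges, and $\hom(F,G)$ is the number of these maps. Homomorphisms are injective on cliques, and the disjoint union satisfies $\hom(F+F',G)=\hom(F,G)\hom(F',G)$. As in [1], an input pair $(F,h)$ is called a *constraint* and written $\hom(F)=h$. We write $\le_p$ for polynomial-time many-one reducibility.

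A function $f$ is in $\#\mathsf P$ if $f(q)$ counts the strings $\beta\in\{0,1\}^{r(|q|)}$ for which $(q,\beta)$ satisfies a polynomial-time predicate, where $r$ is a polynomial. The class $\mathsf{C_=P}$ consists of the languages $\{q\mid f(q)=g(q)\}$ with $f\in\#\mathsf P$ and $g$ computable in polynomial time.

Our *circuits* consist of binary NAND gates, one of which is the output. The two arguments of a gate may coincide. The proof of Theorem 1 takes only three standard facts for granted.

- The class $\#\mathsf P$ contains all polynomial-time computable functions into $\mathbb N$. It is closed under products, sums of polynomially many terms, and polynomial-time substitution of arguments.
- For a polynomial-time predicate, a circuit deciding it on inputs of a given length can be constructed in time polynomial in that length [8].
- $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$ (Toda [9]). This is used only for the collapse.

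## 3 Upper Bounds

**Lemma 3.** *HomRec is in $\mathsf{NEXP}$ and BHomRec is in $\mathsf{NP}^{\mathsf{C_=P}}$.*

*Proof.* Suppose that $G$ solves an instance of length $\lambda$. Deleting the vertices that no homomorphism from any $F_i$ uses changes none of the counts. It leaves at most $\sum_i h_i|V(F_i)|\le 2^{O(\lambda)}$ vertices. So we may guess a graph of at most this order and test all $2^{O(\lambda^2)}$ maps from each $F_i$ into it.

For BHomRec, we guess $G$ in polynomial time and check the constraints with the oracle $\{(F,G,h)\mid\hom(F,G)=h\}$, which is in $\mathsf{C_=P}$. ∎

## 4 Hardness

In Section 4.1, we construct a constraint whose solutions store a bit string. Section 4.2 adds a second constraint and completes the proof of Theorem 1. Sections 4.3 and 4.4 reuse the construction for restricted inputs.

### 4.1 Guessing a Bit String

Fix $m\in\mathbb N$ and put $n=4m+12$. The graph $W$ has the vertices $0,\dots,n$ and the edges

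$$\{i,j\}\ \text{ for } 1\le|i-j|\le3,\qquad \{0,n\},\qquad \{1,n\}.$$

Its *ports* are the vertices $p_i=4i+8$ for $i\in[m]$, that is, $12,16,\dots,n-4$. We will store a bit by joining a port to either $1$ or $2$. The next lemma shows that doing so creates no new homomorphisms from $W$.

**Lemma 4.** *Let $G$ arise from $W$ by adding any set of edges between $\{1,2\}$ and the ports. Then the identity is the only homomorphism $W\to G$.*

*Proof.* Call an edge *long* if its ends differ by more than $3$. Every long edge of $G$ joins some $u\le2$ to a multiple $v\ge12$ of $4$. At most two neighbours of $v$ are joined to it by long edges. Its other neighbours are at least $9$ and not divisible by $4$, so they are not adjacent to $u$. Thus no 4-clique contains a long edge, and the 4-cliques of $G$ are the intervals $Q_j=\{j,\dots,j+3\}$ for $0\le j\le n-3$.

A homomorphism $\varphi\colon W\to G$ therefore maps each $Q_j$ bijectively onto some $Q_{t_j}$. Every interval contains each residue modulo $4$ once. So $\varphi(j)$ and $\varphi(j+4)$ both have the residue missed by $\varphi(j+1),\varphi(j+2),\varphi(j+3)$. It follows that $\varphi(0)\equiv\varphi(n)\pmod 4$. The only edge of $G$ with congruent ends is $\{0,n\}$. Hence $\{\varphi(0),\varphi(n)\}=\{0,n\}$, and so $\{t_0,t_{n-3}\}=\{0,n-3\}$.

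Consecutive intervals share three vertices, which gives $|t_{j+1}-t_j|\le1$. The sequence $(t_j)$ covers a distance of $n-3$ in $n-3$ steps, so either $t_j=j$ for all $j$, or $t_j=n-3-j$ for all $j$. This determines $\varphi$, because for $0\le j\le n-4$,

$$\{\varphi(j)\}=Q_{t_j}\setminus Q_{t_{j+1}}\qquad\text{and}\qquad\{\varphi(j+4)\}=Q_{t_{j+1}}\setminus Q_{t_j}.$$

In the first case, $\varphi$ is the identity. In the second, it is the reflection $j\mapsto n-j$, which is impossible since it sends the edge $\{1,n\}$ to the non-edge $\{n-1,0\}$. ∎

In $W$, the common neighbours of $0$ and $4$ form the triangle $\{1,2,3\}$, which will supply our three colours. To add a *ternary vertex* to a supergraph of $W$ means to add a new vertex adjacent to $0$ and $4$. A *Boolean vertex* is a ternary vertex that is also joined to $3$. We define two graphs.

- $R$ is $W$ with Boolean vertices $x_1,\dots,x_m$ and the edges $x_ip_i$ for $i\in[m]$.
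- $R^+$ is $R$ with one further ternary vertex $z$.

We say that a graph $G$ *stores* the string $\alpha\in\{0,1\}^m$ if

1. there is exactly one homomorphism $\varphi\colon R\to G$,
2. the common neighbours of $\varphi(0)$ and $\varphi(4)$ are exactly $\varphi(1),\varphi(2),\varphi(3)$, and
3. $\varphi(x_i)=\varphi(1+\alpha_i)$ for all $i\in[m]$.

**Lemma 5.**

(a) *For every graph $G$, the number $\hom(R^+,G)$ is zero or at least $3$. It equals $3$ if and only if $G$ stores some string.*

(b) *Every $\alpha\in\{0,1\}^m$ is stored by a graph $G_\alpha$ on $n+1$ vertices.*

*Proof.* (a) Writing $N$ for neighbourhoods in $G$, we have

$$\hom(R^+,G)=\sum_{\varphi\colon R\to G}\bigl|N(\varphi(0))\cap N(\varphi(4))\bigr|.$$

Each intersection contains the three distinct vertices $\varphi(1),\varphi(2),\varphi(3)$. So the sum is zero or at least $3$, and it equals $3$ precisely when conditions 1 and 2 hold. In that case, $\varphi(x_i)$ is one of these three vertices and is adjacent to $\varphi(3)$. Hence it is $\varphi(1)$ or $\varphi(2)$, and condition 3 holds for some $\alpha$.

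(b) Let $G_\alpha$ be $W$ with the edges $\{p_i,1+\alpha_i\}$ for $i\in[m]$. By Lemma 4, every homomorphism $R\to G_\alpha$ is the identity on $W$. The common neighbours of $0$ and $4$ are still $1,2,3$. The only common neighbour of $0,3,4$, and $p_i$ is $1+\alpha_i$. So the identity has exactly one extension to $R$, namely $x_i\mapsto1+\alpha_i$. ∎

### 4.2 $\mathsf{NP}^{\mathsf{C_=P}}$-Hardness

For a circuit $C$ with inputs $x_1,\dots,x_m,y_1,\dots,y_r$ and a string $\alpha\in\{0,1\}^m$, let $\#C(\alpha)$ be the number of $\beta\in\{0,1\}^r$ with $C(\alpha,\beta)=1$. We start from the following problem, whose $\mathsf{NP}^{\mathsf{C_=P}}$-hardness is derived from the definitions in Appendix A.

> **EC-Circuit**
> **Input:** A circuit $C$ as above and a binary number $k\in\mathbb N$.
> **Question:** Is $\#C(\alpha)=k$ for some $\alpha\in\{0,1\}^m$?

The constraint $\hom(R^+)=3$ guesses $\alpha$ and singles out a triangle of $G$. It remains to express $\#C(\alpha)$ as a number of colourings with this triangle. The gadgets need not be parsimonious, since a known factor can be absorbed into the prescribed count.

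**Theorem 6.** *EC-Circuit $\le_p$ HomRec and EC-Circuit $\le_p$ BHomRec.*

*Proof.* Let $(C,k)$ be an instance in which $C$ has $s$ gates. We extend $R$ to a graph $F_C$. The inputs $x_i$ are already vertices of $R$, and the vertex $1$ of $W$ will act as the constant *false*.

- Add a Boolean vertex for every input $y_j$ and for every gate. Join the output gate to the vertex $1$.
- For every gate $w=\mathrm{NAND}(u,v)$, form the triples $(u,v,w)$, $(u,w,1)$, and $(v,w,1)$. For each triple, add a triangle of ternary vertices and join its $i$-th corner to the $i$-th entry of the triple, for $i\in[3]$.

The reduction outputs the constraints

$$\hom(R^+)=3\qquad\text{and}\qquad\hom(F_C)=8^s k,$$

together with the size bound $n+1$ in the case of BHomRec. This takes polynomial time.

**Claim.** *If $G$ stores $\alpha$, then $\hom(F_C,G)=8^s\cdot\#C(\alpha)$.*

*Proof of the claim.* Every homomorphism $F_C\to G$ extends the unique $\varphi\colon R\to G$ and sends all new vertices into the triangle $\varphi(1),\varphi(2),\varphi(3)$. Call these vertices the colours $1,2,3$. The new edges to $0$ and $4$ are then preserved automatically. Any other new edge is preserved exactly when its ends have different colours. Boolean vertices must take colour $1$ or $2$, which we read as false and true. In particular, $x_i$ has the value $\alpha_i$.

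Fix values for all other Boolean vertices, and consider the triangle of one triple. It has to use all three colours. If the entries of the triple all have the same colour, this is impossible. Otherwise, exactly two entries share a colour. That colour must go to the corner joined to the third entry, and the other two corners take the remaining colours in either order. So a constant triple allows no colouring of its triangle, and a non-constant triple allows exactly two.

If a gate $w$ is false, its three triples are all non-constant exactly when $u$ and $v$ are both true. If $w$ is true, they are all non-constant exactly when $u$ and $v$ are not both true. Thus a gate contributes a factor of $8$ if its value is the NAND of its arguments, and $0$ otherwise. The edge from the output gate to $1$ forces the output to be true. Since the inputs determine the correct values of all gates, each $\beta$ with $C(\alpha,\beta)=1$ gives $8^s$ homomorphisms, and there are no others. ◁

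If $\#C(\alpha)=k$, then $G_\alpha$ satisfies both constraints and the size bound, by Lemma 5 and the claim. Conversely, any graph satisfying both constraints stores some $\alpha$ by Lemma 5(a), and the claim gives $\#C(\alpha)=k$. ∎

*Proof of Theorem 1.* The upper bounds are Lemma 3. Hardness follows from Theorem 6 and Lemma 7 in Appendix A. Finally, $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}^{\mathsf{C_=P}}$, since a value of $f\in\#\mathsf P$ can be guessed and then checked with the $\mathsf{C_=P}$-oracle $\{(q,c)\mid f(q)=c\}$. So if either problem lies in $\Sigma_j^p$, then $\mathsf{PH}=\Sigma_j^p$. ∎

The case $k=0$ of EC-Circuit is the standard $\Sigma_2^p$-complete problem $\exists\alpha\,\forall\beta\ C(\alpha,\beta)=0$. Our reduction then outputs only the numbers $3$ and $0$, so it also gives the $\Sigma_2^p$-hardness for unary counts from [2].

Disjoint unions were used in [1] to merge constraints with count one. The gap in Lemma 5(a) allows us to merge our two constraints as well.

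*Proof of Theorem 2(1).* By Lemma 7, we may assume that $h=8^sk$ is positive. Let $t$ be three times the bit length of $h$, so that $(4/3)^t>h$. Let $F$ be the disjoint union of $F_C$ and $t$ copies of $R^+$. The constraint $\hom(F)=3^th$ says that

$$\hom(F_C,G)\cdot\hom(R^+,G)^t=3^th.$$

Both factors must be positive, and $3^th<4^t$. By Lemma 5(a), the equation therefore holds if and only if $\hom(R^+,G)=3$ and $\hom(F_C,G)=h$. ∎

### 4.3 $\mathsf{NP}$-Hardness for One Constraint of Bounded Treewidth

Following [1], we reduce from the $\mathsf{NP}$-complete problem SetSplitting [5].

> **SetSplitting**
> **Input:** A family $\mathcal C$ of subsets of $[m]$.
> **Question:** Is there an $\alpha\in\{0,1\}^m$ that takes both values on every $T\in\mathcal C$?

A set is split exactly when its elements leave only one of the three colours unused. The vertex $z$ can count the unused colours.

*Proof of Theorem 2(2).* Let $R_T$ be $R^+$ with the edges $zx_i$ for $i\in T$. If $G$ stores $\alpha$, then $\hom(R_T,G)=3-|\{\alpha_i\mid i\in T\}|$. Let $F$ be the disjoint union of $R^+$ and all $R_T$ with $T\in\mathcal C$. By Lemma 5(a), $\hom(F,G)=3$ holds if and only if $G$ stores some $\alpha$ and $\hom(R_T,G)=1$ for all $T\in\mathcal C$. This means that $G$ stores a solution of the SetSplitting instance. By Lemma 5(b), the constraint $\hom(F)=3$ is thus a correct reduction, with or without the size bound $n+1$.

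Deleting $0,1,3,4$, and $z$ from a component of $F$ leaves a subgraph of the cube of a path with pendant vertices attached. This has treewidth at most $3$, so $F$ has treewidth at most $8$. ∎

### 4.4 $\mathsf{NP}$-Hardness for Six Fixed Graphs

Manders and Adleman [6] proved that the following problem is $\mathsf{NP}$-complete.

> **QPoly**
> **Input:** Binary numbers $a,b,c\in\mathbb N$.
> **Question:** Does $ax^2+by=c$ have a solution $x,y\in\mathbb N$?

In [1], the polynomial is obtained from a star whose centre has two possible images. We use a Boolean vertex as this centre.

*Proof of Theorem 2(3).* Let $m=3$, and let $W^+$ be $W$ with one ternary vertex. For $i\in[3]$ and $j\in[2]$, let $W_{ij}$ be $W$ with a new vertex adjacent to $p_i$ and $j$. Let $P$ be $W$ with a Boolean vertex that is joined to $p_1,p_2,p_2,p_3$ by four internally disjoint new paths of length two. We output

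$$\hom(W^+)=3,\quad\hom(W_{11})=a,\quad\hom(W_{12})=b,\quad\hom(W_{22})=\hom(W_{31})=1,\quad\hom(P)=c.$$

Suppose that $\hom(W^+,G)=3$. As in Lemma 5(a), there is a unique $\varphi\colon W\to G$, and the possible images of a Boolean vertex are $\varphi(1)$ and $\varphi(2)$. The number $e_{ij}=\hom(W_{ij},G)$ counts the common neighbours of $\varphi(p_i)$ and $\varphi(j)$. Hence

$$\hom(P,G)=e_{11}e_{21}^2e_{31}+e_{12}e_{22}^2e_{32}.$$

If $G$ satisfies all constraints, this reads $c=ae_{21}^2+be_{32}$.

For the converse, it suffices to realise arbitrary values $e_{ij}\in\mathbb N$ together with $\hom(W^+,G)=3$. In $W$, the vertices $p_i$ and $j$ have no common neighbour. Obtain $G$ from $W$ by giving them $e_{ij}$ new common neighbours of degree two. Every vertex of $W$ lies in a 4-clique, and no new vertex does. So every homomorphism $W\to G$ maps into $W$ and is the identity by Lemma 4. Thus $\hom(W^+,G)=3$ and $\hom(W_{ij},G)=e_{ij}$. ∎

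## 5 Conclusion

The hardness of homomorphism reconstructibility follows from two facts: a count can force a homomorphism to be unique, and this uniqueness can survive the addition of freely chosen edges. The small number of constraints in the resulting reductions suggests three questions.

- The graph in Theorem 2(1) is disconnected. How hard is HomRec for a single connected graph?
- Does the $\mathsf{NEXP}$-hardness from [2] hold for a single constraint?
- Böker et al. ask for the least number of fixed constraint graphs that makes HomRec $\mathsf{NP}$-hard. Theorem 2(3) shows that it is at most six. What is its exact value?

## A Hardness of EC-Circuit

The following lemma is a form of Torán's characterisation of $\mathsf{NP}^{\mathsf{C_=P}}$ [10]. Its proof packs all oracle answers into the digits of one number, a device also used in [7] and [1].

**Lemma 7.** *EC-Circuit is $\mathsf{NP}^{\mathsf{C_=P}}$-hard, even for $k\ge1$.*

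*Proof.* Let $L$ be decided by a nondeterministic polynomial-time machine $M$ with oracle $\{q\mid f(q)=g(q)\}$, where $f\in\#\mathsf P$ and $g$ is computable in polynomial time. We clock $M$ so that its time bound holds for all oracle answers. Given an input $u$, choose $\ell\ge1$ polynomial in $|u|$ such that $M$ makes at most $\ell$ binary choices and at most $\ell$ queries, and such that $f(q)<B:=2^\ell$ for every possible query $q$. By adding dummy queries, we assume that there are exactly $\ell$ of them.

A string $\alpha$ of length $m=\ell+\ell^2$ specifies the choices of $M$ and numbers $c_1,\dots,c_\ell\in\{0,\dots,B-1\}$. Run $M$ with these choices, answering its $i$-th query $q_i$ positively if and only if $c_i=g(q_i)$. Call $\alpha$ *good* if this run accepts and $c_i=f(q_i)$ for all $i$. Then $u\in L$ if and only if a good $\alpha$ exists.

Put $k=\sum_{i=1}^{\ell}B^i$. Define $f^*(u,\alpha)=0$ if the run rejects, and otherwise

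$$f^*(u,\alpha)=\sum_{i=1}^{\ell}B^{i-1}\bigl(f(q_i)+(B-c_i)\bigr)=k+\sum_{i=1}^{\ell}B^{i-1}f(q_i)-\sum_{i=1}^{\ell}B^{i-1}c_i.$$

As $k\ge1$ and base-$B$ expansions are unique, $f^*(u,\alpha)=k$ holds exactly when $\alpha$ is good. Since $B-c_i\ge0$, the closure properties from Section 2 give $f^*\in\#\mathsf P$. Translating its polynomial-time predicate into a circuit and hard-wiring $u$ yields, in polynomial time, a circuit $C$ with $\#C(\alpha)=f^*(u,\alpha)$ for all $\alpha\in\{0,1\}^m$. The map $u\mapsto(C,k)$ is the required reduction. ∎
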